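\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\osr}{\mathcal{R}}
\newcommand{\oss}{\mathcal{S}}
\newcommand{\ost}{\mathcal{T}}
\newcommand{\osf}{\mathcal{F}}
\newcommand{\fn}{\mathbb{F}_n}
\newcommand{\fm}{\mathbb{F}_m}
\newcommand{\omin}{\otimes_{\rm min}}
\newcommand{\omax}{\otimes_{\rm max}}
\newcommand{\oc}{\otimes_{\rm c}}
\newcommand{\cstar}{{\rm C}^*}
\newcommand{\cstare}{{\rm C}_{\rm e}^*}

\begin{document}

\title[Commuting and Maximal Tensor Products]{Commuting and Maximal Tensor Products
of Free Group Operator Systems: a Short Proof}
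\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Farenick, Kavruk, Paulsen and Todorov that the
commuting and the maximal tensor products of the operator systems $\oss_n$ and $\oss_m$ of
two free groups differ on $2\times 2$ matrices, and that the identity map from
$\oss_1\omin\oss_1$ to $\oss_1\omax\oss_1$ is positive without being $2$-positive.
We exhibit a sum of two elementary tensors whose commuting norm is at most $\sqrt2$ and whose
maximal norm is at least $2$. Beyond the definitions, the only tool is the Halmos dilation of a
contraction. The same argument applies to non-commutative cubes, and it shows that the two
tensor products of $\oss_n$ and $\oss_m$ have the same ground level cone only when $n=m=1$.
\end{abstract}

\maketitle

\section*{Introduction}

This note is concerned with tensor products of the operator systems
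\[
\oss_n\,=\,{\rm span}\{1,u_1,u_1^*,\dots,u_n,u_n^*\}\,\subseteq\,\cstar(\fn)\,,
\]
where $u_1,\dots,u_n$ are the canonical generators of the free group $\fn$.
Farenick, Kavruk, Paulsen and Todorov \cite[Theorems 3.7 and 3.8]{FKPT} proved the following:
\begin{enumerate}
\item[(i)] the identity map $\oss_1\omin\oss_1\to\oss_1\omax\oss_1$ is positive, but is not
$2$-positive;
\item[(ii)] for all $n,m\geq1$, the identity map $\oss_n\oc\oss_m\to\oss_n\omax\oss_m$ is not
$2$-positive.
\end{enumerate}
Our aim is to derive both statements directly from the definitions.

The difficulty is to certify that a given matrix lies outside the maximal cone.
In \cite{FKPT}, Ando's theorem on the numerical radius \cite{ando} is used to describe the strictly
positive elements of $\oss_1\omax\ost$. This turns the question into a $4\times4$ completion
problem over $\oss_1$, which is shown to have no solution by averaging over the fifth roots of
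unity, taking a Schur complement and computing a determinant. Statement (ii) is then deduced from
(i), using the identity $\oss_1\omin\oss_1=\oss_1\oc\oss_1$ and a retraction of $\oss_n$ onto
$\oss_1$. Farenick \cite{F21} extended the inequality $\min\neq\max$ to all Fej\'er--Riesz and
Toeplitz operator systems, the smallest of which are $\oss_1$ and its dual. Recently Kakariadis,
Leimbach, Todorov and van Suijlekom \cite{KLTS} simplified the argument for Toeplitz systems,
as a by-product of a duality theory for sums of squares and positive definite extensions over
discrete groups.

The proof given here needs no duality, no factorisation theorem and no description of the maximal
cone. Let $u$ be a generator of $\oss_n$, let $a$ and $b$ be the real and imaginary parts of a
generator of $\oss_m$, and put
\[
x\,=\,u\otimes a+u^*\otimes b\,.
\]
Writing $x$ as a row times a column gives $\|x\|_{\rm c}\leq\sqrt2$ (Lemma \ref{upper}).
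On the other hand, the coefficients $A$ and $B$ of $a$ and $b$ in a normalised positive matrix over
$\oss_m$ are selfadjoint contractions. The contraction
$\left[\begin{smallmatrix}0&A\\ B&0\end{smallmatrix}\right]$ may therefore be substituted for $u$ in any
positive matrix over $\oss_n$, and this gives $\|x\|_{\max}\geq2$ (Lemma \ref{lower}).
Thus the identity maps in (i) and (ii) are not even contractive (Theorem \ref{main}), and all $n$ and
$m$ are treated at once.

In Section \ref{cubes} we apply the same two estimates to non-commutative cubes. This recovers
\cite[Theorem 6.13]{FKPT}, and shows that the map in (ii) is positive only when $n=m=1$.

Several ingredients are borrowed. The two lemmas of Section \ref{prelim} are standard, and the
few lines that prove the positivity assertion in (i) are the argument of \cite{FKPT}.
The row--column estimate is a familiar proof of Tsirelson's bound \cite{tsirelson} for the CHSH
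expression \cite{CHSH}, and the map used in Lemma \ref{lower} is a matrix-valued relative of the
Popescu--Rohrlich box \cite{PR}. Testing a convex set at four points and then applying an inequality
of CHSH type is also the strategy of Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP} for tensor
products of cones. The contribution of this note is the choice of $x$ and the substitution that
bounds its maximal norm from below.


\section{Tensor Products of Operator Systems}\label{prelim}

We begin by fixing notation; general references are \cite{paulsen} and \cite{KPTT}.
We write $\M_k$ for the $k\times k$ complex matrices and $E_{ij}$ for the matrix units, and identify
$\M_k(V)$ with $\M_k\otimes V$. For a linear map $\phi$ we put $\phi^{(k)}={\rm id}_{\M_k}\otimes\phi$,
and we abbreviate ``unital completely positive'' to ucp. The norm of an operator system is
determined by its $2\times2$ positive cone:
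\begin{equation}\label{norm}
\|y\|\leq r\quad\Longleftrightarrow\quad
\begin{bmatrix} r1&y\\ y^*&r1\end{bmatrix}\geq0\,.
\end{equation}
In particular, unital $2$-positive maps are contractive.

Let $\oss$ and $\ost$ be operator systems and let $X\in\M_p(\oss\otimes\ost)$. The three tensor
products of \cite{KPTT} that concern us are defined as follows.

\smallskip

(a) \emph{Minimal.} If $\oss\subseteq\B(\H)$ and $\ost\subseteq\B(\K)$, then $X$ is positive over
$\oss\omin\ost$ when it is positive as a matrix over $\B(\H\otimes\K)$.

\smallskip

(b) \emph{Maximal.} $X$ is positive over $\oss\omax\ost$ when, for each $\varepsilon>0$,
\begin{equation}\label{maxdef}
X+\varepsilon I_p\otimes(1\otimes1)\,=\,\alpha^*(P\otimes Q)\alpha
\end{equation}
for some $P\in\M_k(\oss)_+$, $Q\in\M_l(\ost)_+$ and some scalar $kl\times p$ matrix $\alpha$.

\smallskip

(c) \emph{Commuting.} $X$ is positive over $\oss\oc\ost$ when $(\phi\cdot\psi)^{(p)}(X)\geq0$ for all
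ucp maps $\phi:\oss\to\B(\H)$ and $\psi:\ost\to\B(\H)$ with commuting ranges, where
$(\phi\cdot\psi)(s\otimes t)=\phi(s)\psi(t)$. (Admitting non-unital completely positive maps gives the
same cones: add a small multiple of a state to each map, then conjugate $\phi$ by $\phi(1)^{-1/2}$
and $\psi$ by $\psi(1)^{-1/2}$.)

\smallskip

The identity map $\oss\oc\ost\to\oss\omin\ost$ is ucp, so $\|y\|_{\min}\leq\|y\|_{\rm c}$.
By \eqref{norm}, the norm $\|y\|_{\rm c}$ is the supremum of $\|(\phi\cdot\psi)(y)\|$ over the pairs
$(\phi,\psi)$ in (c).

The first lemma is the easy half of the universal property of the maximal tensor product
\cite[\S5]{KPTT}, combined with the usual normalisation.

\begin{lemma}\label{joint}
Let $\tau$ be a state on $\ost$ and let $\Phi:\oss\otimes\ost\to\M_d$ be unital and linear. Suppose that
$\Phi^{(kl)}(P\otimes Q)\geq0$ for all $k,l$, all $P\in\M_k(\oss)_+$ and all $Q\in\M_l(\ost)_+$ with
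$\tau^{(l)}(Q)=I$. Then $\Phi$ is completely positive on $\oss\omax\ost$.
\end{lemma}

\begin{proof}
For any $Q\geq0$ and $\delta>0$, the hypothesis applies to
$\beta^{-1}(Q+\delta I\otimes1)\beta^{-1}$, where $\beta=(\tau^{(l)}(Q)+\delta I)^{1/2}$.
Conjugating by $\beta$ and letting $\delta\to0$, we get $\Phi^{(kl)}(P\otimes Q)\geq0$ for all
positive $P$ and $Q$. Now apply $\Phi^{(p)}$ to \eqref{maxdef} and let $\varepsilon\to0$.
\end{proof}

The second is the well-known universal property of $\oss_n$ (compare \cite[Proposition 4.1]{FKPT}).

\begin{lemma}\label{subst}
If $T_1,\dots,T_n\in\B(\H)$ are contractions, then the unital linear map $\oss_n\to\B(\H)$ given by
$u_i\mapsto T_i$ and $u_i^*\mapsto T_i^*$ is completely positive.
\end{lemma}

\begin{proof}
The Halmos dilations \cite{halmos}
\[
\begin{bmatrix} T_i&(I-T_iT_i^*)^{1/2}\\ (I-T_i^*T_i)^{1/2}&-T_i^*\end{bmatrix}
\]
are unitary, so they define a representation of $\cstar(\fn)$ on $\H\oplus\H$. Compress it to the
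first summand.
\end{proof}


\section{The Operator Systems of Free Groups}\label{free}

Fix $n,m\geq1$, and denote the generators of $\oss_n$ by $u_i$ and those of $\oss_m$ by $v_j$.
Write $u=u_1$ and $v_1=a+ib$, with $a$ and $b$ selfadjoint. We use the bases
\[
1,\,u,\,u^*,\,u_2,\,u_2^*,\dots,u_n,\,u_n^*
\qquad\mbox{and}\qquad
1,\,a,\,b,\,v_2,\,v_2^*,\dots,v_m,\,v_m^*
\]
of $\oss_n$ and $\oss_m$, and we estimate two norms of the element
\[
x\,=\,u\otimes a+u^*\otimes b\,\in\,\oss_n\otimes\oss_m\,.
\]

\begin{lemma}\label{upper}
$\|x\|_{\rm c}\leq\sqrt2$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\psi$ be ucp maps with commuting ranges. Then $U=\phi(u)$ and $V=\psi(v_1)$ are
contractions, and
\[
(\phi\cdot\psi)(x)\,=\,\begin{bmatrix}U&U^*\end{bmatrix}
\begin{bmatrix}\psi(a)\\ \psi(b)\end{bmatrix}.
\]
The row has norm at most $\sqrt2$. The column has norm at most $1$, because
$\psi(a)^2+\psi(b)^2=\frac12(V^*V+VV^*)\leq I$.
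\end{proof}

\begin{lemma}\label{lower}
$\|x\|_{\max}\geq2$.
\end{lemma}

\begin{proof}
Define a linear map $\Phi:\oss_n\otimes\oss_m\to\M_2$ by
\[
\Phi(1\otimes1)=I,\qquad
\Phi(u\otimes a)=\Phi(u^*\otimes b)=E_{12},\qquad
\Phi(u^*\otimes a)=\Phi(u\otimes b)=E_{21},
\]
and by $\Phi=0$ on all other tensor products of basis elements. Since $\Phi(x)=2E_{12}$ has norm
$2$, it suffices to show that $\Phi$ is completely positive on $\oss_n\omax\oss_m$.

We use Lemma \ref{joint}, where $\tau$ is the coefficient of $1$; this is a state by
Lemma \ref{subst} with all $T_j=0$. Let
\begin{align*}
P\,&=\,P_0\otimes1+P_1\otimes u+P_1^*\otimes u^*+\cdots\,\in\,\M_k(\oss_n)_+\,,\\
Q\,&=\,I\otimes1+A\otimes a+B\otimes b+\cdots\,\in\,\M_l(\oss_m)_+\,,
\end{align*}
where the dots stand for the terms in the remaining basis elements. In $Q$, substitute each of the
scalars $\pm1,\pm i$ for $v_1$, and $0$ for $v_2,\dots,v_m$. Lemma \ref{subst} gives $I\pm A\geq0$ and
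$I\pm B\geq0$. Hence $A$ and $B$ are selfadjoint contractions, and so
\[
T\,=\,A\otimes E_{12}+B\otimes E_{21}
\]
is a contraction, with $T^*=A\otimes E_{21}+B\otimes E_{12}$. By the definition of $\Phi$,
\[
\Phi^{(kl)}(P\otimes Q)\,=\,P_0\otimes I+P_1\otimes T+P_1^*\otimes T^*\,.
\]
The right hand side is the result of substituting $T$ for $u$, and $0$ for $u_2,\dots,u_n$, in $P$.
It is positive by Lemma \ref{subst}.
\end{proof}

These two estimates yield the theorem of \cite{FKPT}, in a slightly stronger form.

\begin{theorem}\label{main}
For all $n,m\geq1$, the identity maps
\[
\oss_n\oc\oss_m\to\oss_n\omax\oss_m
\qquad\mbox{and}\qquad
\oss_n\omin\oss_m\to\oss_n\omax\oss_m
\]
are not contractive, and hence are not $2$-positive. If $n=m=1$, then both maps are positive.
\end{theorem}

\begin{proof}
By Lemmas \ref{upper} and \ref{lower},
$\|x\|_{\min}\leq\|x\|_{\rm c}\leq\sqrt2<2\leq\|x\|_{\max}$. Explicitly, by \eqref{norm}, the matrix
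\[
\begin{bmatrix}\sqrt2&x\\ x^*&\sqrt2\end{bmatrix}
\]
is positive for the commuting and minimal tensor products, but not for the maximal one.

For the last assertion it is enough to treat the minimal tensor product, whose cone is the larger,
and here we follow \cite{FKPT}. Regard $\oss_1\omin\oss_1$ as a subspace of $C(\mathbb T^2)$. A positive
element has the form $f=1\otimes f_0+u\otimes f_1+u^*\otimes f_1^*$, with $f_0,f_1\in\oss_1$ and
$f_0=f_0^*$. Minimising over the first variable gives $f_0\geq2|f_1|$ on $\mathbb T$. Thus
\[
P=\begin{bmatrix}1&u\\ u^*&1\end{bmatrix}
\qquad\mbox{and}\qquad
Q=\begin{bmatrix}f_0/2&f_1\\ f_1^*&f_0/2\end{bmatrix}
\]
lie in $\M_2(\oss_1)_+$, and $f=\alpha^*(P\otimes Q)\alpha$ for the column vector
$\alpha=e_1\otimes e_1+e_2\otimes e_2$. So $f$ is positive in $\oss_1\omax\oss_1$.
\end{proof}

The proof of statements (i) and (ii) is now complete. We record two consequences. The first is
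\cite[Theorem 3.9]{FKPT}, in which $\cstare$ denotes the C$^*$-envelope.

\begin{corollary}
No $*$-isomorphism from $\cstare(\oss_n\omax\oss_m)$ onto $\cstar(\fn)\omax\cstar(\fm)$ restricts to the
identity on $\oss_n\otimes\oss_m$.
\end{corollary}

\begin{proof}
The norm of $x$ in the first algebra is $\|x\|_{\max}\geq2$. Its norm in the second is at most
$\|x\|_{\rm c}\leq\sqrt2$, since the copies of $\oss_n$ and $\oss_m$ in that algebra commute.
\end{proof}

The second concerns the Fej\'er--Riesz systems
$\osf_k={\rm span}\{z^j:|j|\leq k\}\subseteq C(\mathbb T)$, for which the inequality $\min\neq\max$ is due
to Farenick \cite{F21}. Note that $\osf_1=\oss_1$.

\begin{corollary}
For all $k,l\geq1$, the identity map $\osf_k\oc\osf_l\to\osf_k\omax\osf_l$ is not contractive.
\end{corollary}

\begin{proof}
Define $\iota_k:\oss_1\to\osf_k$ and $\rho_k:\osf_k\to\oss_1$ by $(\iota_kf)(z)=f(z^k)$ and
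$(\rho_kg)(z)=\frac1k\sum_{\zeta^k=z}g(\zeta)$. These maps are ucp, and $\rho_k\circ\iota_k={\rm id}$.
By (b) and (c), the tensor product of two ucp maps is ucp for both $\max$ and ${\rm c}$. Therefore
$y=(\iota_k\otimes\iota_l)(x)$ satisfies $\|y\|_{\rm c}\leq\sqrt2$ and
$\|y\|_{\max}\geq\|(\rho_k\otimes\rho_l)(y)\|_{\max}=\|x\|_{\max}\geq2$.
\end{proof}


\section{Non-commutative Cubes and the Ground Level}\label{cubes}

In Lemma \ref{lower}, the matrices $A$ and $B$ had to be packed into a single contraction. When the
first factor has two generators they can be substituted separately, and a scalar functional
suffices.

Following \cite{FKPT}, let $NC(n)$ be the span of $1$ and the generators $h_1,\dots,h_n$ of the universal
unital C$^*$-algebra generated by $n$ selfadjoint contractions. By definition, substituting selfadjoint
contractions for the $h_i$ gives a ucp map on $NC(n)$.

\begin{theorem}\label{ground}
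Let $\osr$ be $\oss_n$ or $NC(n)$, with $n\geq2$. Let $\ost$ be $\oss_m$ with $m\geq1$, or $NC(m)$ with
$m\geq2$. Then the identity map $\osr\oc\ost\to\osr\omax\ost$ is not positive.
\end{theorem}

\begin{proof}
Choose a basis $1,g_1,g_2,\dots$ of $\osr$ as follows. For $NC(n)$ take $g_i=h_i$, and for $\oss_n$ take
the real parts of $u_1,\dots,u_n$ followed by their imaginary parts. Then $g_1$ and $g_2$ are selfadjoint
contractions. Moreover, for any selfadjoint contractions $A$ and $B$, the unital map that sends $g_1$ to
$A$, $g_2$ to $B$ and the other $g_i$ to $0$ is completely positive.

For $\ost=\oss_m$ keep the basis of Section \ref{free}. For $\ost=NC(m)$ use the basis
$1,a,b,h_3,\dots,h_m$, where $a=\frac12(h_1+h_2)$ and $b=\frac12(h_1-h_2)$. The facts about $\oss_m$ used
in Section \ref{free} remain true for $NC(m)$. Indeed, the coefficient of $1$ is a state, and
\[
\psi(a)^2+\psi(b)^2\,=\,\tfrac12\left(\psi(h_1)^2+\psi(h_2)^2\right)\,\leq\,I
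\]
for every ucp map $\psi$. Also, if $Q=I\otimes1+A\otimes a+B\otimes b+\cdots$ is positive, then
substituting $\pm(1,1)$ and $\pm(1,-1)$ for $(h_1,h_2)$, and $0$ for the other generators, shows that $A$
and $B$ are selfadjoint contractions.

Put $y=g_1\otimes a+g_2\otimes b$. The row--column estimate of Lemma \ref{upper} gives
$\|y\|_{\rm c}\leq\sqrt2$. Since $y=y^*$, the element $\sqrt2-y$ is positive in $\osr\oc\ost$.
Let $\omega$ be the linear functional that equals $1$ on $1\otimes1$, $g_1\otimes a$ and $g_2\otimes b$, and
vanishes on all other tensor products of basis elements. For
$P=P_0\otimes1+\sum_iP_i\otimes g_i\in\M_k(\osr)_+$ and $Q\in\M_l(\ost)_+$ as above,
\[
\omega^{(kl)}(P\otimes Q)\,=\,P_0\otimes I+P_1\otimes A+P_2\otimes B\,\geq\,0\,.
\]
By Lemma \ref{joint}, $\omega$ is a state on $\osr\omax\ost$. But $\omega(\sqrt2-y)=\sqrt2-2<0$.
\end{proof}

When both factors are cubes, $2y$ is the CHSH expression and $\omega$ is the Popescu--Rohrlich box,
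and Theorem \ref{ground} gives the result of Tsirelson in the form \cite[Theorem 6.13]{FKPT}.
For free groups, Theorems \ref{main} and \ref{ground}, together with the symmetry of ${\rm c}$ and $\max$
in their two factors, determine the first level at which the two structures differ.

\begin{corollary}
The identity map $\oss_n\oc\oss_m\to\oss_n\omax\oss_m$ is never $2$-positive, and it is positive if and
only if $n=m=1$.
\end{corollary}

A unital positive map between operator systems has norm at most $2$ \cite[Proposition 2.1]{paulsen}, so
Theorem \ref{main} leaves a quantitative problem.

\begin{question}
The norm of the identity map $\oss_1\omin\oss_1\to\oss_1\omax\oss_1$ lies between $\sqrt2$ and $2$.
Is it equal to $\sqrt2$?
\end{question}


\begin{thebibliography}{99}

\bibitem{ando}
T.~Ando, \emph{Structure of operators with numerical radius one},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 11--15.

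\bibitem{ALPP}
G.~Aubrun, L.~Lami, C.~Palazuelos and M.~Pl\'avala, \emph{Entangleability of cones},
Geom. Funct. Anal. \textbf{31} (2021), 181--205.

\bibitem{CHSH}
J.~F.~Clauser, M.~A.~Horne, A.~Shimony and R.~A.~Holt,
\emph{Proposed experiment to test local hidden-variable theories},
Phys. Rev. Lett. \textbf{23} (1969), 880--884.

\bibitem{F21}
D.~Farenick, \emph{The operator system of Toeplitz matrices},
Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 999--1023; arXiv:2103.16546.

\bibitem{FKPT}
D.~Farenick, A.~S.~Kavruk, V.~I.~Paulsen and I.~G.~Todorov,
\emph{Operator systems from discrete groups},
Comm. Math. Phys. \textbf{329} (2014), 207--238; arXiv:1209.1152.
Results are cited by their numbers in the 2012 preprint.

\bibitem{halmos}
P.~R.~Halmos, \emph{Normal dilations and extensions of operators},
Summa Brasil. Math. \textbf{2} (1950), 125--134.

\bibitem{KLTS}
E.~T.~A.~Kakariadis, M.~Leimbach, I.~G.~Todorov and W.~D.~van Suijlekom,
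\emph{Operator systems and positive extensions over discrete groups},
preprint (2026), arXiv:2603.29958.

\bibitem{KPTT}
A.~S.~Kavruk, V.~I.~Paulsen, I.~G.~Todorov and M.~Tomforde,
\emph{Tensor products of operator systems},
J. Funct. Anal. \textbf{261} (2011), 267--299.

\bibitem{paulsen}
V.~I.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras},
Cambridge University Press, 2002.

\bibitem{PR}
S.~Popescu and D.~Rohrlich, \emph{Quantum nonlocality as an axiom},
Found. Phys. \textbf{24} (1994), 379--385.

\bibitem{tsirelson}
B.~S.~Tsirelson, \emph{Quantum generalizations of Bell's inequality},
Lett. Math. Phys. \textbf{4} (1980), 93--100.

\end{thebibliography}

\end{document}
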